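\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Framed bundles and Hecke curves]{Isomorphisms between moduli spaces
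of framed bundles via Hecke curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,x)$ be a pointed smooth complex projective curve of genus at least
four. Alfaya and Biswas proved that every isomorphism between moduli spaces of
framed bundles on such curves is composed of a pullback, a twist by a line
bundle and a constant change of framing. We give a short proof, with a weaker
bound on the stability parameter. It reads all three transformations from the
rational curves of least degree through a general point, and it does not use
the automorphism group of the moduli space of vector bundles.
\end{abstract}

\maketitle

\section{Introduction}

A framed bundle on a pointed curve $(X,x)$ is a vector bundle $E$ of rank
$r\ge2$ together with a nonzero linear map $\alpha:E_x\to\CC^r$. These objects
are examples of the framed modules of Huybrechts and Lehn \cite{HL95}, and their
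stability depends on a real parameter $\tau>0$. We write $\SF(X,x,r,\xi,\tau)$
for the moduli space of $\tau$-stable framed bundles with determinant $\xi$.
Definitions are given in Section \ref{sec:moduli}.

An isomorphism $\sigma:(X',x')\to(X,x)$, a line bundle $L$ on $X$ and an element
$G\in\PGL_r(\CC)$ define a transformation
\[
\Phi_{\sigma,L,G}(E,\alpha)=\bigl(\sigma^*(E\otimes L),\,G\circ\alpha\bigr),
\]
which preserves $\tau$-stability for every $\tau$. Here we have trivialized
$L_x$ and lifted $G$ to a matrix. These choices do not matter, because
$(E,\alpha)\cong(E,\lambda\alpha)$ for $\lambda\in\CC^*$.

For small $\tau$, Biswas, G\'omez and Mu\~noz \cite{BGM10} showed that the
moduli space determines $(X,x)$. Alfaya and Biswas \cite{AB21} enlarged the range
of $\tau$ and proved that the $\Phi_{\sigma,L,G}$ are the only isomorphisms. We
give a simpler proof of their results, beginning with the Torelli theorem (see
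Theorem \ref{thm:torelli}).

\begin{theorem}\label{thm:A}
Let $(X,x)$ and $(X',x')$ be pointed smooth complex projective curves of genera
$g,g'\ge4$, with line bundles $\xi$ and $\xi'$. Let $r,r'\ge2$, and let
$\tau,\tau'>0$ be generic. If there is an isomorphism
\[
\Psi:\SF(X,x,r,\xi,\tau)\longrightarrow\SF(X',x',r',\xi',\tau'),
\]
then $r=r'$ and $(X,x)\cong(X',x')$.
\end{theorem}

The main theorem describes $\Psi$ itself (see Theorem \ref{thm:main}).

\begin{theorem}\label{thm:B}
Assume in addition that $\tau<(r-1)(g-1)$. Then $\Psi=\Phi_{\sigma,L,G}$ for an
isomorphism $\sigma:X'\to X$ with $\sigma(x')=x$, a line bundle $L$ with
$\sigma^*(\xi\otimes L^{\otimes r})\cong\xi'$, and some $G\in\PGL_r(\CC)$.
Moreover, a framed bundle of rank $r$ and determinant $\xi$ is $\tau$-stable if
and only if it is $\tau'$-stable.
\end{theorem}

This contains \cite[Theorem 1.3]{AB21}, whose hypotheses are
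$g\ge\max\{2+\tau,4\}$ and $g'\ge\max\{2+\tau',4\}$. The automorphism group
follows (see Corollary \ref{cor:aut}).

\begin{corollary}
If $g\ge4$ and $\tau<(r-1)(g-1)$ is generic, then the automorphism group of
$\SF(X,x,r,\xi,\tau)$ is $\PGL_r(\CC)\times\ST$, where $\ST$ is an extension of
$\Aut(X,x)$ by the $r$-torsion subgroup $J(X)[r]$ of the Jacobian.
\end{corollary}

The proof in \cite{AB21} first classifies the isomorphisms between moduli spaces
of vector bundles through the Hitchin system, following \cite{KP95,BGM13}. It
reduces to that classification by computing the vector fields on the framed
moduli space and taking a GIT quotient. It then locates the marked point using
\cite{BGM10}, excludes dualization using Picard and Brauer groups, and determines
the framing using the stability of the projective Poincar\'e bundle.

We need none of these results. The rational curves of least anticanonical degree
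through a general point $(E,\alpha)$ are the Hecke curves at the points of
$X\setminus\{x\}$, together with one more family when $r=2$. Their tangent
directions determine $X$, the missing point $x$, and $E$ up to twist and duality.
What remains of $\Psi$ is a map to the affine variety $\PGL_r(\CC)$. This map is
constant on Hecke curves, and therefore constant. Only basic facts about vector
bundles on curves and their moduli are assumed.

Several ideas come from earlier work. Hecke curves are due to Narasimhan and
Ramanan \cite{NR78}, and their tangent map was described by Hwang \cite{Hw02}.
Hwang and Ramanan \cite{HR04} used Hecke tangents to reprove the Torelli theorem
and the theorem of \cite{KP95} for unframed bundles. Proposition
\ref{prop:minimal} adapts the argument of Sun \cite{Su05}, and Lemma
\ref{lem:good} is the dimension count of Lange \cite{La83}. From \cite{AB21} we
keep the use of framings of corank one and of cofactor matrices, the finiteness
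argument in Lemma \ref{lem:constant}, and the final extension across codimension
two. Everything we need from these sources is proved below. Our contribution is
to use Hecke curves on the framed space itself. There they also detect $x$ and
$\alpha$, and the framing makes the birationality of the tangent map elementary.

\section{Moduli space of framed bundles}\label{sec:moduli}

Throughout, $g\ge4$, $r\ge2$ and $d=\deg\xi$. Projective spaces parametrize
lines. For a subsheaf $S$ of a bundle $E$ of rank $r$ and degree $d$, put
\[
s(S)=d\rk S-r\deg S.
\]
As in \cite{AB21}, a framed bundle $(E,\alpha)$ is \emph{$\tau$-stable} if every
subbundle $0\ne S\ne E$ satisfies
\begin{equation}\label{eq:stable}
\frac{\deg S-\epsilon\tau}{\rk S}<\frac{d-\tau}{r},
\qquad\text{that is,}\qquad s(S)>(\rk S-r\epsilon)\tau .
\end{equation}
Here $\epsilon=0$ if $\alpha(S_x)=0$, and $\epsilon=1$ otherwise. Equality would
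mean that $S$, respectively $E/S$, has slope $(d-\tau)/r$. We call $\tau$
\emph{generic} if this number is not a fraction with denominator less than $r$.
For generic $\tau$, semistability and stability therefore agree.

Let $\Bun$ be the stack of bundles of rank $r$ with determinant isomorphic to
$\xi$. It is smooth and irreducible. So is the stack $\Fr$ of all framed bundles
with this rank and determinant, since it is the complement of the zero section
in a vector bundle over $\Bun$. We define $\SF=\SF(X,x,r,\xi,\tau)$ to be the
largest open substack of $\Fr$ whose points are $\tau$-stable.

\begin{remark}
In \cite{AB21}, $\SF$ is taken to be a smooth variety that is a fine moduli space
for the $\tau$-stable framed bundles. Such a variety is open in $\Fr$, because
stability puts no condition on infinitesimal deformations. It is thus our $\SF$,
and the reader may keep this case in mind. For $\tau<1$ it is the projective
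variety of \cite{HL95}. For $\tau>1$ some care is needed, since \eqref{eq:stable}
tests only subbundles, while \cite{HL95} tests all subsheaves. For example,
$\SO_X(x)\oplus\SO_X$ with an invertible framing is then $\tau$-stable and has
nontrivial automorphisms. Our definition makes sense in all cases, and we never
use projectivity.
\end{remark}

Let $\Fr^s\subset\Fr$ be the locus where $E$ is stable, and let
$\SF^0\subset\Fr^s$ be the locus where, in addition, $\alpha$ is invertible. Let
$\SM$ be the moduli variety of stable bundles of rank $r$ and determinant $\xi$.
The forgetful map $f:\Fr^s\to\SM$ is an \'etale locally trivial bundle with
fibers $\PP(\Hom(E_x,\CC^r))$. Hence $\Fr^s$ is a smooth separated variety, and
$\SF^0$ is a principal $\PGL_r(\CC)$-bundle over $\SM$.

Call $E$ \emph{good} if $s(S)\ge(r-1)(g-1)$ for all subbundles $0\ne S\ne E$.
Since $g\ge4$, and saturation does not increase $s$, a good bundle satisfies
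\begin{equation}\label{eq:good}
s(S)>r\qquad\text{for every subsheaf $S\subset E$ with $0<\rk S<r$.}
\end{equation}
Call $(E,\alpha)$ \emph{good} if $E$ is good and $\alpha$ is invertible.

\begin{lemma}\label{lem:good}
The good bundles form a dense open substack of $\Bun$. The complement of $\Fr^s$
in $\Fr$ has codimension at least two.
\end{lemma}

\begin{proof}
Openness follows from the properness of Quot schemes. Let the determinant vary
for a moment. The stack of extensions $0\to S\to E\to Q\to0$ of bundles with
$\rk S=k$ and $s(S)=m$ has dimension
\[
\bigl(k^2+(r-k)^2\bigr)(g-1)-\chi(Q^\vee\otimes S)
=r^2(g-1)-\bigl(k(r-k)(g-1)-m\bigr).
\]
It maps representably to the stack of all bundles, which has dimension
$r^2(g-1)$. So the bundles having such a subbundle form a locus of codimension at
least $(r-1)(g-1)-m$. Twisting by line bundles of degree zero preserves this
locus and permutes the determinants transitively, so the same bound holds in
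$\Bun$. Apply it with $m<(r-1)(g-1)$ for the first assertion, and with $m\le0$
for the second.
\end{proof}

\begin{lemma}\label{lem:corank}
We have $\SF^0\subset\SF$. If $\tau<(r-1)(g-1)$, then the locus in $\SF$ where
$\alpha$ has rank $r-1$ is nonempty, of codimension one.
\end{lemma}

\begin{proof}
If $E$ is stable, \eqref{eq:stable} holds whenever $\epsilon=1$. This proves the
first assertion. If $\rk\alpha\ge r-1$, then $\epsilon=0$ forces $\rk S=1$, and
\eqref{eq:stable} reads $s(S)>\tau$. Hence $\SF$ contains the open substack where
$E$ is good and $\rk\alpha\ge r-1$.
\end{proof}

From now on we fix an isomorphism $\Psi:\SF\to\SF'$ as in Theorem \ref{thm:A}.
Primes denote the objects attached to $\SF'$. We shall use three dense open
subvarieties $\Omega\subset U^0\subset U$ of $\SF$. They consist of the points
$p$ such that both $p$ and $\Psi(p)$
\begin{itemize}
\item have stable underlying bundles, for $U$;
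\item have, in addition, invertible framings, for $U^0$;
\item are good, for $\Omega$.
\end{itemize}
By Lemma \ref{lem:good}, $\SF\setminus U$ has codimension at least two.

Let $\SE$ be the universal bundle on $X\times\Fr$, let $\SE_x$ be its restriction
to $\{x\}\times\Fr$, and let $\pi$ be the projection to $\Fr$. Write $\End_0$ for
traceless endomorphisms. On $\Fr^s$, the relative Euler sequence and the
differential of $f$ give an exact sequence
\[
0\to\SO\to(\SE_x^\vee)^{\oplus r}\to T_{\Fr^s}\to R^1\pi_*\End_0\SE\to0 .
\]
So the line bundle
$\Lambda=(\det\SE_x)^{-r}\otimes(\det R\pi_*\End_0\SE)^{-1}$ on $\Fr$ restricts
to the anticanonical bundle of $\Fr^s$. Thus $\Psi^*\Lambda'\cong\Lambda$ on $U$,
and hence on $\SF$ by Hartogs' theorem.

The \emph{degree} of a morphism $c:\PP^1\to\SF$ is $\deg c^*\Lambda$. We have
just seen that $\Psi$ preserves degrees. If $c$ is given by a family
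$(\SE,\alpha)$ on $X\times\PP^1$, then Grothendieck--Riemann--Roch yields
\begin{equation}\label{eq:degree}
\deg c=c_1(\SE)^2-2r\ch_2(\SE)-r\deg\SE_x .
\end{equation}

\section{Hecke curves and Torelli theorem}\label{sec:hecke}

Fix a good point $p=(E,\alpha)$. A \emph{rational curve at $p$} is a nonconstant
morphism $c:\PP^1\to\SF$ with $c(0)=p$, up to automorphisms of $\PP^1$ fixing
$0$. Let $q:X\times\PP^1\to X$ be the projection.

Take a point $y\ne x$ and a subsheaf $V\subset E$ with $E/V\cong\CC_y$. The
points of $\PP(V(y)/V)$ correspond to the bundles of determinant $\xi$ lying
between $V$ and $V(y)$. These agree with $E$ near $x$, so $\alpha$ frames them. A
line through the point $E/V$ thus gives a family $(E_t,\alpha)$, $t\in\PP^1$,
with $E_0=E$. We call it a \emph{Hecke curve} at $p$. Its bundle $\SE$ fits in an
exact sequence
\begin{equation}\label{eq:hecke}
0\to q^*V\to\SE\to\SO_{\{y\}\times\PP^1}(-1)\to0 .
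\end{equation}
For a subbundle $0\ne S\ne E_t$, applying \eqref{eq:good} to $S\cap V\subset E$
gives $s(S)\ge s(S\cap V)-r>0$. Hence Hecke curves at $p$ lie in $\SF^0$. They
have degree $2r$, because $c_1(\SE)^2=0$, $\ch_2(\SE)=-1$ and $\SE_x$ is trivial.

We call a line in a fiber of $f$ a \emph{vertical line}.

\begin{proposition}\label{prop:minimal}
Every rational curve at $p$ has degree at least $2r$. If its degree is $2r$, then
it is a Hecke curve, or else $r=2$ and it is a vertical line.
\end{proposition}

\begin{proof}
Let $(\SE,\alpha)$ define a rational curve $c$ at $p$ with $\deg c\le2r$.
Grothendieck's splitting theorem holds over any field. So on the generic fiber of
$q$ the bundle $\SE$ is $\bigoplus\SO(a_i)$, with $a_1\ge\dots\ge a_r$. Extend
the partial sums to saturated subsheaves of $\SE$. The resulting filtration has
torsion free quotients of rank one, which we write as
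\[
I_{Z_i}\otimes\bigl(L_i\boxtimes\SO(a_i)\bigr),\qquad i=1,\dots,r,
\]
with $Z_i$ finite. Put $d_i=\deg L_i$, $n=\sum\operatorname{length}Z_i$ and
$s_k=\sum_{i\le k}(d-rd_i)$. Then $c_1(\SE)^2=2d\sum a_i$ and
$\ch_2(\SE)=\sum a_id_i-n$. Summation by parts turns \eqref{eq:degree} into
\[
\deg c=2rn+2\sum_{k=1}^{r-1}(a_k-a_{k+1})s_k-r\sum_{i=1}^r a_i .
\]
For general $t$ the bundle $\SE|_{X\times\{t\}}$ is good, and $s_k$ is the value
of $s$ on the $k$-th step of its filtration. Hence $s_k>r$ for $0<k<r$. Also
$\sum a_i=\deg\SE_x\le0$, because $\det\alpha$ is not identically zero. It
follows that all the $a_i$ equal one integer $a\le0$, and that
\[
\deg c=2rn-r^2a,\qquad n\le1 .
\]

The graded pieces of $\SE(-a)$ are the sheaves $\SG=I_{Z_i}\otimes q^*L_i$. Each
has $R^1q_*\SG=0$. The map $q^*q_*\SG\to\SG$ is an isomorphism if $Z_i$ is empty.
It is injective with cokernel $\SO_{\{y\}\times\PP^1}(-1)$ if $Z_i$ is a point
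over $y$. Put $V=q_*(\SE(-a))$.

If $n=0$, we get $\SE=V\boxtimes\SO(a)$, and $c$ is a curve of degree $-a$ in the
projective space $f^{-1}(E)$. As $c$ is not constant, $a<0$. So $r=2$ and $a=-1$,
and $c$ is a vertical line with $\deg c=2r$.

If $n=1$, then $a=0$, $\deg c=2r$, and we get a sequence \eqref{eq:hecke}. Since
$\deg\SE_x=0$, the map $\alpha$ trivializes $\SE_x$. Thus $\SE_x$ has no quotient
$\SO(-1)$, so $y\ne x$ and $\alpha$ is a constant framing of $V$. The inclusion
$\SE\subset q^*V(y)$ induces an injection
$\SO(-1)\to(V(y)/V)\otimes\SO_{\PP^1}$. Its cokernel $q^*V(y)/\SE$ has projective
dimension one on the surface, so it has no nonzero subsheaf of finite length.
Hence $\SO(-1)$ is a subbundle. It defines a line in $\PP(V(y)/V)$, and $c$ is
the corresponding Hecke curve.
\end{proof}

We now describe the tangent directions of Hecke curves. Let
$Y\subset\PP(\End_0E)$ be the variety of traceless endomorphisms $N$ of rank one
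of the fibers of $E$, up to scalars. Through
$N\mapsto(\operatorname{im}N\subset\ker N)$, it is the bundle of flags formed by
a line in a hyperplane. In particular it is smooth, irreducible and projective.
Let $Y^\circ$ be its part over $X\setminus\{x\}$. For $h=[N]\in Y$ over $y$, let
$V_h\subset E$ be the subsheaf of sections whose value at $y$ lies in $\ker N$.
It has colength one.

Suppose $h\in Y^\circ$. Choose a coordinate $z$ centered at $y$ and a local frame
$e_1,\dots,e_r$ of $E$ with $Ne_r=e_1$ and $Ne_i=0$ for $i<r$. Then $V_h(y)/V_h$
has basis $e_1/z,\dots,e_{r-1}/z,e_r$. The span of $e_r$ and $e_1/z$ defines a
Hecke curve $c_h$. The $c_h$ form an algebraic family over $Y^\circ$, which
contains every Hecke curve at $p$. Near $y$, the bundles on $c_h$ are
\begin{equation}\label{eq:local}
E_t=(1+tN/z)E\qquad(t\ne\infty).
\end{equation}

Put $\SA=(\End_0E)(-x)$. As $\alpha$ is invertible, $T_p\SF=H^1(X,\SA)$. For
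every $y\in X$ there is a connecting homomorphism
\[
\delta_y:\SA(y)/\SA\longrightarrow H^1(X,\SA).
\]
By Serre duality, these are the fibers of the map
$\SA\otimes K_X^{-1}\to H^1(X,\SA)\otimes\SO_X$ dual to the evaluation of
sections of $\SA^\vee\otimes K_X$. Projectivizing and restricting to $Y$ gives a
rational map
\[
\kappa:Y\dashrightarrow\PP(T_p\SF).
\]
By \eqref{eq:local}, the tangent vector of $c_h$ at $0$ is $\pm\delta_y(N/z)$.
So $\kappa(h)$, where defined, is the tangent direction of $c_h$.

\begin{lemma}\label{lem:injective}
If $V\subset E$ has colength at most two, then every nonzero homomorphism
$\phi:V\to E$ is injective.
\end{lemma}

\begin{proof}
Otherwise $\ker\phi$ and $\operatorname{im}\phi$ both satisfy \eqref{eq:good}.
But $s(\ker\phi)+s(\operatorname{im}\phi)=r(d-\deg V)\le2r$.
\end{proof}

\begin{lemma}\label{lem:tangent}
The map $\kappa$ is a morphism, and it is the normalization of its image.
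Moreover $\kappa^{-1}(\kappa(Y^\circ))=Y^\circ$, and $\kappa(Y^\circ)$ spans
$\PP(T_p\SF)$.
\end{lemma}

\begin{proof}
Regard $\SA(y)/\SA$ as the space of simple polar parts at $y$. A sum of polar
parts has zero class in $H^1(X,\SA)$ exactly when it is the polar part of a
rational section of $\SA$. If $\delta_y$ killed a polar part representing
$h\in Y$, such a section would be a nonzero map $V_h\to E(-x)$. By Lemma
\ref{lem:injective} it would be injective, giving $d-1\le d-r$. This is false, so
$\kappa$ is a morphism.

Suppose that $\kappa(h_1)=\kappa(h_2)$ for distinct points $h_1,h_2$ over
$y_1,y_2$. In the same way we obtain a traceless injective map
$\phi:V\to E(-x)$, where $V=V_{h_1}\cap V_{h_2}$. Hence $d-2\le\deg V\le d-r$.
For $r\ge3$ this is impossible, so $\kappa$ is injective.

For $r=2$, it shows that $V$ has colength two and that $\phi$ is an isomorphism.
Taking determinants gives $y_1+y_2\sim2x$. Thus $y_1=x$ if and only if $y_2=x$,
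and so $\kappa^{-1}(\kappa(Y^\circ))=Y^\circ$. By Lemma \ref{lem:injective}, the
polynomial map
\[
\det:\Hom(E(-x),E)\longrightarrow H^0(X,\SO_X(2x))
\]
vanishes only at the origin. Its source therefore has dimension at most
$h^0(\SO_X(2x))\le2$. The inclusion $E(-x)\subset E$ is not traceless, so the
traceless maps form a subspace of dimension at most one. This subspace contains
$\phi^{-1}$, whose image is $V$. Hence $V$, and with it $\{y_1,y_2\}$, does not
depend on the pair $h_1,h_2$. So $\kappa$ is injective outside at most two fibers
of $Y\to X$. It does not contract these fibers, since $\kappa^*\SO(1)$ is ample
on them.

In all cases $\kappa$ is finite and birational onto its image. As $Y$ is smooth,
it is the normalization.

Finally, a linear form on $T_p\SF$ is a section of $\SA^\vee\otimes K_X$. If it
vanishes on $\kappa(Y^\circ)$, then at each $y\ne x$ it annihilates all traceless
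matrices of rank one. These span $\mathfrak{sl}_r$, so the section is zero.
\end{proof}

Write $E^+=E$ and $E^-=E^\vee$. The next result contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:torelli}
Let $p=(E,\alpha)\in\Omega$ and $p'=\Psi(p)=(E',\alpha')$. Then $r=r'$, and
$\Psi$ maps Hecke curves at $p$ to Hecke curves at $p'$. Moreover
\[
E'\cong\sigma^*(E^\pm\otimes L)
\]
for an isomorphism $\sigma:(X',x')\to(X,x)$, a line bundle $L$ and a sign. If
$r=2$, the sign can be taken to be $+$.
\end{theorem}

\begin{proof}
The least degrees of rational curves at $p$ and at $p'$ agree. So $r=r'$ by
Proposition \ref{prop:minimal}, and each $\Psi\circ c_h$ is a Hecke curve or a
vertical line. The degree of $\SE'_{x'}$ on it is $0$ in the first case and $-r$
in the second. As $Y^\circ$ is connected, the same case occurs for all $h$. The
tangent vectors of these curves span $T_{p'}\SF'$ by Lemma \ref{lem:tangent}, so
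they do not all lie in $\ker df'$. Hence all the $\Psi\circ c_h$ are Hecke
curves.

The same holds for $\Psi^{-1}$. Therefore $d\Psi_p$ maps $\kappa(Y^\circ)$ onto
$\kappa'(Y'^\circ)$. Take closures and normalize. By Lemma \ref{lem:tangent} we
get an isomorphism $\beta:Y\to Y'$ with $\beta(Y^\circ)=Y'^\circ$. The fibers of
$Y\to X$ and $Y'\to X'$ are rational, so they have no nonconstant map to a curve
of positive genus. Hence $\beta$ covers an isomorphism $X\to X'$, which sends $x$
to $x'$. Let $\sigma$ be its inverse, and use it to identify the curves.

If $r=2$, then $Y=\PP(E)$ and $Y'=\PP(E')$, and we are done. If $r\ge3$, let
$H_+$ and $H_-$ be the pullbacks to $Y$ of $\SO(1)$ from $\PP(E)$ and
$\PP(E^\vee)$. The direct image of $H_\pm$ on $X$ is $(E^\pm)^\vee$. On each
fiber of $Y\to X$, these two bundles form the unique basis of the Picard group
that generates the nef cone. So, for one of the signs, $\beta^*H'_+$ differs from
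$H_\pm$ by the pullback of a line bundle on $X$. Taking direct images and duals
gives $E'\cong E^\pm\otimes L$.
\end{proof}

\section{Automorphism group}\label{sec:aut}

For an invertible framing, put $\alpha^+=\alpha$ and $\alpha^-=(\alpha^t)^{-1}$.
Consider the triples $(\sigma,L,\pm)$ in which $\sigma:(X',x')\to(X,x)$ is an
isomorphism, $\sigma^*(\xi^{\pm1}\otimes L^{\otimes r})\cong\xi'$, and the sign
is $+$ if $r=2$. Each defines an isomorphism
\[
T:\SF^0\longrightarrow\SF'^0,\qquad
(E,\alpha)\longmapsto\bigl(\sigma^*(E^\pm\otimes L),\alpha^\pm\bigr).
\]

\begin{lemma}\label{lem:constant}
For one of these maps $T$ and some $G\in\PGL_r(\CC)$, we have $\Psi=G\cdot T$ on
$U^0$.
\end{lemma}

\begin{proof}
There are finitely many triples, because $\Aut(X)$ and $J(X)[r]$ are finite. For
each of them, the equation $f'\circ\Psi=f'\circ T$ defines a closed subset of
$U^0$. These subsets cover $\Omega$ by Theorem \ref{thm:torelli}. Since $U^0$ is
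irreducible, one of them is all of $U^0$. Fix the corresponding $T$. As
$\SF'^0\to\SM'$ is a principal bundle, there is a morphism
$G:U^0\to\PGL_r(\CC)$ with $\Psi(p)=G(p)\cdot T(p)$.

Let $p\in\Omega$. The Hecke curves at $p$ lie in $\SF^0$, and their images lie in
$\SF'^0$ by Theorem \ref{thm:torelli}. So they lie in $U^0$. Since $\PGL_r(\CC)$
is affine, $G$ is constant on each of them. Their tangent vectors span $T_p\SF$,
so $dG_p=0$. Thus $dG$ vanishes on the dense open set $\Omega$, and $G$ is
constant.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\tau<(r-1)(g-1)$, then the sign in Lemma \ref{lem:constant} is $+$.
\end{lemma}

\begin{proof}
Suppose the sign is $-$, so that $r\ge3$. Up to a scalar, $\alpha^-$ is the
cofactor map $\wedge^{r-1}\alpha$. Hence $G\cdot T$ extends to a morphism from
the locus $\rk\alpha\ge r-1$ in $\Fr^s$ to $(\Fr')^s$. The target is separated,
so this extension agrees with $\Psi$ wherever it is defined on $U$. By Lemma
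\ref{lem:corank}, the locus $\rk\alpha=r-1$ has codimension one in $\SF$, so it
meets $U$. On that locus $\wedge^{r-1}\alpha$ has rank one. But framings of rank
one form a locus of codimension $(r-1)^2>1$. An isomorphism cannot map a divisor
into it.
\end{proof}

\begin{theorem}\label{thm:main}
Let $g,g'\ge4$, let $\tau,\tau'>0$ be generic, and assume $\tau<(r-1)(g-1)$. Then
every isomorphism $\Psi:\SF\to\SF'$ is of the form $\Phi_{\sigma,L,G}$, with
$\sigma(x')=x$ and $\sigma^*(\xi\otimes L^{\otimes r})\cong\xi'$. Moreover,
$\tau$-stability and $\tau'$-stability coincide on $\Fr$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:constant} and \ref{lem:sign}, $\Psi$ agrees on $U^0$ with some
such $\Phi=\Phi_{\sigma,L,G}$. Both map $U$ to the separated variety $(\Fr')^s$,
so they agree on $U$. In other words, the two families of framed bundles on
$X'\times\SF$ defined by $\Psi$ and $\Phi$ are isomorphic over $X'\times U$. Now
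$X'\times\SF$ is smooth, and the complement of $X'\times U$ has codimension at
least two. By Hartogs' theorem the isomorphism of bundles extends, as does its
inverse. The extension respects the framings by density. Hence $\Psi=\Phi$ on
$\SF$.

The isomorphism $\Phi:\Fr\to\Fr'$ preserves $t$-stability for every $t$.
Therefore
\begin{equation}\label{eq:same}
\SF(X,x,r,\xi,\tau)=\SF(X,x,r,\xi,\tau').
\end{equation}
Also $\deg\xi'\equiv d\pmod r$, so $\tau'$ is generic for $\xi$. For pairs with
invertible framing, $t$-stability is the open condition that all quotient bundles
of $E$ have slope greater than $(d-t)/r$. Given a nongeneric $t_0>0$, choose a
semistable bundle $B$ of rank less than $r$ and slope $(d-t_0)/r$. Choose a
semistable $A$ such that $A\oplus B$ has rank $r$ and determinant $\xi$. Then $A$
has larger slope than $B$. With an invertible framing, $A\oplus B$ thus lies in
$\SF(X,x,r,\xi,t)$ exactly when $t>t_0$. By \eqref{eq:same}, no nongeneric value
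lies between $\tau$ and $\tau'$. So each inequality \eqref{eq:stable} holds for
$\tau$ if and only if it holds for $\tau'$.
\end{proof}

\begin{corollary}\label{cor:aut}
Let $g\ge4$, and let $\tau<(r-1)(g-1)$ be generic. Then
$\Aut(\SF)\cong\PGL_r(\CC)\times\ST$, and there is an exact sequence
\[
1\longrightarrow J(X)[r]\longrightarrow\ST\longrightarrow\Aut(X,x)
\longrightarrow1 .
\]
\end{corollary}

\begin{proof}
Let $\ST$ be the group of automorphisms $\Phi_{\sigma,L,1}$ of $\SF$. It commutes
with $\PGL_r(\CC)$, and the two generate $\Aut(\SF)$ by Theorem \ref{thm:main}.

Suppose that $\Phi=\Phi_{\sigma,L,G}$ is the identity, and take a good point
$(E,\alpha)$. There is an isomorphism $u:\sigma^*(E\otimes L)\to E$ carrying the
framing $G\circ\alpha$ to $\alpha$. It induces an automorphism $\beta$ of $Y$
over $\sigma^{-1}$, with $\Phi\circ c_h=c_{\beta(h)}$. Thus
$\kappa\circ\beta=\kappa$, and $\beta$ is the identity by Lemma
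\ref{lem:tangent}. So $\sigma$ is the identity, and $u$ preserves every line in
every fiber of $E$. Hence $u$ comes from a trivialization of $L$, and $G=1$.

It follows that $\PGL_r(\CC)$ and $J(X)[r]$ act faithfully, that the product is
direct, and that $\Phi_{\sigma,L,1}\mapsto\sigma^{-1}$ is a well defined
homomorphism $\ST\to\Aut(X,x)$ with kernel $J(X)[r]$. It is surjective, because
$(\sigma^{-1})^*\xi\otimes\xi^{-1}$ has degree zero and so has an $r$-th root.
\end{proof}

\end{document}
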